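\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\Pf}{\noindent{\bf Proof}:\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\renewcommand{\refname}{\centerline{\normalsize\bf REFERENCES}}

\title{Isospectral Quadruples in Three-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we construct families of more than two Euclidean domains
with a common spectrum. A {\em domain} will be a bounded connected open
subset $\Om$ of $\R^n$. Its Dirichlet and Neumann spectra are those of
the form $\int_\Om |\nabla f|^2$ on $H^1_0(\Om)$ and on $H^1(\Om)$,
counted with multiplicity. Our first result is:

\begin{Th}\label{four}
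There are four pairwise non-congruent contractible domains in $\R^3$
which have the same Dirichlet spectrum and the same Neumann spectrum.
\end{Th}

Each of the four is a right prism over a nine-sided polygon, from which
finitely many horizontal polygons have been removed. We call such
pieces of hyperplanes {\em screens}.

Kac's question \cite{K} was answered in the negative by Urakawa
\cite{U} in dimensions $n\ge4$, and by Gordon, Webb, and Wolpert
\cite{GWW} in the plane. Further planar examples were given in
\cite{BCDS}, and solid versions of them in \cite{LSC}. All these
examples in dimensions two and three come in pairs. Levitin, Parnovski,
and Polterovich \cite{LPP}, reviewing the planar problem, pointed out
that no set of three isospectral domains was known. In dimensions
$n\ge4$ one gets four domains by taking products, but we know of no
earlier triple in $\R^2$ or $\R^3$. Theorem \ref{four} settles the
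question in $\R^3$.

In $\R^n$, products of planar pairs give $2^{\lfloor n/2\rfloor}$
isospectral domains, and this is the best general bound of which we are
aware. We improve its exponential rate from $\sqrt2$ to $2$:

\begin{Th}\label{many}
For every $n\ge3$, there are $2^{n-2}$ pairwise non-congruent
contractible domains in $\R^n$ which have the same Dirichlet spectrum
and the same Neumann spectrum. They are all obtained from the interior
of one convex body by removing screens.
\end{Th}

Large families were already known in several neighboring problems. See
\cite{BGG} for Riemann surfaces, \cite{MRR} for flat tori, and \cite{H}
for tiled manifolds which need not lie in Euclidean space. The closest
earlier result is in \cite{LPP}, where four planar domains, and $2^n$
domains in $\R^n$, are obtained for {\em mixed} boundary conditions.
There the Dirichlet and Neumann parts of the boundary are chosen
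separately for each domain.

Our proofs use Sunada's method \cite{Su} in the form of transplantation
(\cite{Bu}, \cite{Be}). We need two known transplantations: the
two-tile one of \cite{LPP}, which comes from the dihedral group of
order eight \cite{BPB}, and the one between the propellers of
\cite{BCDS}. With a pure boundary condition, the first leaves an error
term. We cancel this term by a rotation of the cross-section of a
cylinder. The resulting switch uses mirrors in only one direction, so
that it can be combined with switches in the other directions. The idea
of matching two substructures by a symmetry of order greater than two
is familiar from pseudo-similar vertices in graphs \cite{GK}. Compare
also M\"uller's Kronecker conjugate polynomials \cite{M}.

Two limitations should be stated. First, our domains lie on both sides
of their screens, so they are not Lipschitz domains. We do not know
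whether there is a Lipschitz triple in $\R^3$. Secondly, we do not
obtain a triple in the plane, nor arbitrarily large families in any
fixed dimension.

\section{Transplantation and Screens}

We begin with a version of the transplantation theorem. The argument is
the usual one (see \cite{Be}, \cite{H}), but we give it in full because
our boundaries are not Lipschitz.

Call a bounded open set {\em piecewise convex} if it contains finitely
many disjoint convex open sets whose union has full measure in it. For
such a set, Rellich's theorem on each piece shows that $H^1$ embeds
compactly in $L^2$. Both spectra are therefore discrete, with finite
multiplicities. We call two such sets {\em isospectral} if their
Dirichlet spectra agree and their Neumann spectra agree. We do not
require them to be connected.

Let $\Delta\subset\R^k$ be either the interval $(0,1)$, with $k=1$, or
an open equilateral triangle of side $1$, with $k=2$. Its {\em sides}
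are its endpoints in the first case and its open edges in the second.
The reflections in the sides generate a group, and the images of
$\Delta$ under this group are the {\em tiles} of a tiling of $\R^k$.
The tiles can be colored black and white so that two tiles with a
common side have different colors. Let
$$\pi:\R^k\to\overline\Delta$$
be the folding map, which sends a point to the unique point of its
orbit in $\overline\Delta$. It is an isometry on each closed tile. A
side of a tile has {\em type} $s$ if $\pi$ maps it to the side $s$ of
$\Delta$.

We work in $\R^k\times\R^d$, and let $\pi$ act on the first factor. For
a tile $t$ and a point $x\in\overline\Delta\times\R^d$, let $x_t$ be
the point of $\overline t\times\R^d$ lying over $x$. We call $x$ a {\em
wall point} if its first component lies on a side of $\Delta$.

Let $X$ be a finite set of tiles. Let $|X|$ be the open set consisting
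of these tiles and the sides shared by two of them. Let
$B\subset\Delta\times\R^d$ be piecewise convex. An open set
$\Om\subset|X|\times\R^d$ is {\em built from $B$ over $X$} if
$$\{x\in\Delta\times\R^d : x_t\in\Om\}=B\qquad\hbox{for every }t\in X.$$
Such an $\Om$ is again piecewise convex.

Each wall point $x$ determines a permutation $\alpha_x$ of $X$. It
exchanges two tiles $t$ and $t'$ when $x_t=x_{t'}\in\Om$, and it fixes
$t$ when $x_t\notin\Om$. We regard $\alpha_x$ as a symmetric
permutation matrix acting on $\R^X$.

\begin{Th}\label{trans}
Let $\Om$ and $\Om'$ be built from the same set $B$, over $X$ and $X'$
respectively. Suppose that there is an invertible linear map
$T:\R^X\to\R^{X'}$ such that
\begin{equation}\label{inter}
T\alpha_x=\alpha'_xT\qquad\hbox{for every wall point }x.
\end{equation}
Then $\Om$ and $\Om'$ are isospectral.
\end{Th}

\Pf Transposing (\ref{inter}), we see that $T^*T$ commutes with every
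$\alpha_x$. After replacing $T$ by $T(T^*T)^{-1/2}$, we may assume that
$T$ is orthogonal.

To a function $f$ on $\Om$ we associate the $\R^X$-valued function $F$
on $B$ with components
$$F_t(x)=f(x_t).$$
This identifies $L^2(\Om)$ isometrically with $L^2(B;\R^X)$. If
$f\in H^1(\Om)$, then $f$ and $F$ also have the same Dirichlet
integral. Multiplying $F$ by a constant orthogonal matrix preserves
both its norm and its Dirichlet integral. So it is enough to find, for
each boundary condition, an orthogonal matrix which carries the form
domain for $\Om$ onto the form domain for $\Om'$.

We first treat the Neumann condition. Let $W$ be the set of wall points
with $\alpha_x\ne1$. By (\ref{inter}), this set is the same for $\Om$
and $\Om'$. If $x\in W$, then $x_t\in\Om$ for some $t$, and so $B$
contains a half-ball centered at $x$. Hence every $F\in H^1(B;\R^X)$
has a trace, defined almost everywhere on $W$.

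A function which is in $H^1$ on each half of a ball is in $H^1$ of the
ball exactly when its two traces on the dividing disk agree. Every
point of $\Om$ either lies over a tile, or is the center of a small
ball in $\Om$ which is divided in this way between two tiles. It
follows that $f\in H^1(\Om)$ if and only if $F\in H^1(B;\R^X)$ and
$$\alpha_xF(x)=F(x)\qquad\hbox{for almost every }x\in W.$$
By (\ref{inter}), the map $F\mapsto TF$ carries $H^1(\Om)$ onto
$H^1(\Om')$.

We now treat the Dirichlet condition. Let ${\cal L}(\Om)$ be the space
of Lipschitz functions on $\R^{k+d}$ which vanish outside $\Om$. Any
such $f$ is the limit in $H^1$, as $\delta\downarrow0$, of the
functions ${\rm sign}(f)\max(|f|-\delta,0)$, which have compact support
in $\Om$. Since ${\cal L}(\Om)$ contains $C_c^\infty(\Om)$, it is a
dense subspace of $H^1_0(\Om)$.

For $f\in{\cal L}(\Om)$, the function $F$ is defined on all of
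$\overline\Delta\times\R^d$, and satisfies:

\begin{description}
\item{(i)} $F$ is Lipschitz.
\item{(ii)} $F$ vanishes on $(\Delta\times\R^d)\setminus B$ and, if
$k=2$, over the vertices of $\Delta$.
\item{(iii)} At each wall point $x$, we have $F_t(x)=F_{t'}(x)$ if
$\alpha_x$ exchanges $t$ and $t'$, and $F_t(x)=0$ if $\alpha_x$ fixes
$t$.
\end{description}

Conversely, suppose that $F$ satisfies (i)--(iii). Put $f(x_t)=F_t(x)$
for $t\in X$, and $f(x_t)=0$ for all other tiles. By (ii) and (iii),
these definitions agree wherever two closed tiles meet, and $f$
vanishes outside $\Om$. The function $f$ is Lipschitz over each closed
tile, with a uniform constant, and hence is Lipschitz on $\R^{k+d}$.
Thus (i)--(iii) characterize ${\cal L}(\Om)$.

Let $J$ be the diagonal matrix on $\R^X$ with entry $1$ at the black
tiles and $-1$ at the white tiles, and define $J'$ similarly. Two tiles
exchanged by $\alpha_x$ have different colors, so (iii) is equivalent
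to
$$\alpha_xJF(x)=-JF(x).$$
By (\ref{inter}), the map $F\mapsto J'TJF$ carries ${\cal L}(\Om)$ onto
${\cal L}(\Om')$. It preserves the $H^1$ norm, and so it carries
$H^1_0(\Om)$ onto $H^1_0(\Om')$. \eop

\section{The Groups $D_4$ and $PSL(3,\Z/2)$}

We will need two solutions of (\ref{inter}). The first comes from the
permutations
$$\sigma=(1\,2)(3\,4),\qquad \tau=(2\,3)(5\,6),$$
which generate the dihedral group $D_4$ of order eight.

\begin{Lm}\label{dih}
There is an invertible linear map $T$ of $\R^6$ with $T\sigma=\tau T$
and $T\tau=\sigma T$.
\end{Lm}

\Pf The vectors $e_1+e_2+e_3+e_4$ and $e_5+e_6$ are fixed by both
permutations, and we let $T$ fix them. We complete them to a basis with
$$y=e_1-e_2-e_3+e_4,\quad y'=e_5-e_6,\quad w=e_1-e_4,\quad w'=e_2-e_3.$$
On the span of $y,y'$, we have $\sigma={\rm diag}(-1,1)$ and
$\tau={\rm diag}(1,-1)$, and we let $T$ exchange $y$ and $y'$. On the
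span of $w,w'$, we have
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\hbox{and we take}\quad
T=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
Both relations hold on each of the three planes. \eop

The last block is the transplantation of \cite{LPP}.

The second solution is that of the propeller pair $7_1$ of \cite{BCDS}.
Consider the seven symbols $o$, $u_s$, $v_s$, where $s\in\Z/3$. For
$\eps=\pm1$, put
\begin{equation}\label{prop}
a_s^\eps=(o\ \,u_s)(u_{s-\eps}\ \,v_{s-\eps}).
\end{equation}

\begin{Lm}\label{fano}
There is an invertible linear map $T$ of $\R^7$ with
$Ta_s^+=a_s^-T$ for all $s\in\Z/3$.
\end{Lm}

\Pf Assign to each symbol a set of three symbols, as follows:
$$L(o)=\{u_0,u_1,u_2\},$$
$$\begin{array}{lll}
L(u_0)=\{o,u_2,v_1\},& L(u_1)=\{o,u_0,v_2\},& L(u_2)=\{o,u_1,v_0\},\\[2pt]
L(v_0)=\{u_1,v_1,v_2\},& L(v_1)=\{u_2,v_2,v_0\},& L(v_2)=\{u_0,v_0,v_1\}.
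\end{array}$$
Let $T$ send the basis vector $e_t$ to the characteristic function of
$L(t)$.

The permutation $a_0^-=(o\ u_0)(u_1\ v_1)$ exchanges $L(o)$ with
$L(u_0)$, exchanges $L(u_2)$ with $L(v_2)$, and preserves the other
three sets. Since $a_0^+=(o\ u_0)(u_2\ v_2)$, this says that
$Ta_0^+=a_0^-T$. The table is invariant under $s\mapsto s+1$, which
gives the other two relations.

Any two of the seven sets have exactly one element in common. Hence
$T^*T$ is the sum of $2I$ and the matrix all of whose entries are $1$,
and so is positive definite. \eop

The sets $L(t)$ are the lines of the projective plane over $\Z/2$, on
which the $a_s^-$ act as elements of $PSL(3,\Z/2)$.

We now turn Lemma \ref{dih} into a statement about cylinders. Let
$M\subset\R^d$ be piecewise convex, and let $U$ and $V$ be open subsets
of $M$. We write
$$\Om(M;U,V)=\left\{(p,z)\in M\times(0,4):\
\begin{array}{l}p\in U\hbox{ if }z=1\hbox{ or }z=3,\\
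p\in V\hbox{ if }z=2\end{array}\right\}.$$
This is a cylinder with three parallel screens, whose apertures are
$U$, $V$, and $U$.

\begin{Th}\label{switch}
Let $h$ be an isometry of $\R^d$ with $hM=M$. Then, for every open set
$U\subset M$, the sets
$$\Om(M;U,hU)\qquad\hbox{and}\qquad\Om(M;U,h^{-1}U)$$
are isospectral.
\end{Th}

\Pf Put $V=hU$. We will also need the shorter cylinder
$$Y(U)=\{(p,z)\in M\times(0,2): p\in U\hbox{ if }z=1\},$$
and $Y(V)$, defined in the same way. Write $S+c$ for the translate of a
set $S$ by $c$ in the $z$-direction, and form the disjoint unions
$$\Om=\Om(M;U,V)\cup\big(Y(V)+5\big),$$
$$\Om'=\big(\Om(M;V,U)+1\big)\cup\big(Y(U)+6\big).$$
We apply Theorem \ref{trans} with $k=1$, tiling the $z$-axis. Both sets
are built from $B=M\times(0,1)$ over six tiles, which we number
$1,\dots,6$ from the bottom up.

In both sets the apertures $U$ lie at odd heights, which fold to $z=1$,
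and the apertures $V$ lie at even heights, which fold to $z=0$. We
therefore have
$$(\alpha_x,\alpha'_x)=\left\{\begin{array}{ll}
(\sigma,\tau)&\hbox{if }x=(p,1)\hbox{ with }p\in U,\\
(\tau,\sigma)&\hbox{if }x=(p,0)\hbox{ with }p\in V,\\
(1,1)&\hbox{at all other wall points.}\end{array}\right.$$
By Lemma \ref{dih}, $\Om$ and $\Om'$ are isospectral.

The isometry $h\times{\rm id}$ carries $Y(U)$ to $Y(V)$. Multiplicities
are finite and add over disjoint unions, so we may cancel these two
pieces. Hence $\Om(M;U,V)$ is isospectral to $\Om(M;V,U)$. Finally,
$h^{-1}\times{\rm id}$ carries $\Om(M;V,U)$ to $\Om(M;U,h^{-1}U)$. \eop

Theorem \ref{switch} has content only when $h^2\ne1$. A non-empty
bounded subset of the line has no such symmetry, and this is why our
constructions begin in dimension three.

\section{Proof of Theorem \ref{four}}

We will take for $M$ the two propellers made of equilateral triangles.
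They have a rotation of order three, so that Theorem \ref{switch}
applies. If the screens are placed in the same way over all seven
triangles, then Lemma \ref{fano} applies as well.

Let $\Delta$ be the equilateral triangle, with vertices $A_0,A_1,A_2$,
and let side $s$ be the side opposite $A_s$. Let $h$ be the rotation
with $hA_s=A_{s+1}$. It permutes the three generating reflections, so
it preserves the tiling and satisfies
\begin{equation}\label{comm}
\pi\circ h=h\circ\pi .
\end{equation}

For $\eps=\pm1$, let $X^\eps$ consist of the following seven tiles: the
tile $o=\Delta$, the neighbors $u_s$ of $o$ across side $s$, and the
neighbors $v_s$ of $u_s$ across the side of type $s+\eps$. Put
$P^\eps=|X^\eps|$.

The tiles $o,u_0,u_1,u_2$ fill a triangle of side $2$, and one tile
$v_s$ is attached along half of each of its sides. The two values of
$\eps$ use opposite halves. Thus $P^+$ and $P^-$ are distinct open
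polygons, both invariant under $h$. Each has nine edges of length $1$,
and its reflex vertices are exactly $A_0,A_1,A_2$. The pairs of tiles
of $X^\eps$ which share a side of type $s$ are exactly the pairs
exchanged by the permutation $a_s^\eps$ of (\ref{prop}).

Let $E\subset\overline\Delta$ be the closed triangle with vertices
$$A_0,\qquad A_0+\tfrac13(A_1-A_0),\qquad A_0+\tfrac14(A_2-A_0).$$
A symmetry of $\Delta$ which preserves $E$ must fix $A_0$. It cannot be
the reflection through $A_0$, since the two edges of $E$ at $A_0$ have
different lengths. So only the identity preserves $E$.

We now set
$$U^\eps=P^\eps\setminus\pi^{-1}(E),$$
and define our four sets by
$$\Om_{\eps,\eta}=\Om(P^\eps;\,U^\eps,\,h^\eta U^\eps),\qquad
\eps,\eta\in\{1,-1\}.$$

We first check that they are contractible, and in particular connected.
The set $U^\eps$ consists of seven convex quadrilaterals, joined along
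open segments in the pattern of a tree, and so is contractible. The set
$\Om_{\eps,\eta}$ is the union of the four open sets
$P^\eps\times(j-1,j)$, for $1\le j\le4$, and the three open sets
$$U^\eps\times(\tfrac12,\tfrac32),\qquad
h^\eta U^\eps\times(\tfrac32,\tfrac52),\qquad
U^\eps\times(\tfrac52,\tfrac72).$$
When these seven contractible sets are listed by height, consecutive
ones have contractible intersection and the others are disjoint. Their
union is therefore contractible.

We next show that the four domains are isospectral. Since
$hP^\eps=P^\eps$, Theorem \ref{switch} shows that the spectra do not
depend on $\eta$.

To see that they do not depend on $\eps$, fix $\eta$ and put
$$S=\big(E\times\{1,3\}\big)\cup\big(h^\eta E\times\{2\}\big).$$
By (\ref{comm}), we have
$h^\eta U^\eps=P^\eps\setminus\pi^{-1}(h^\eta E)$, and so
$$\Om_{\eps,\eta}=\{(p,z)\in P^\eps\times(0,4):(\pi(p),z)\notin S\}.$$
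Hence $\Om_{\eps,\eta}$ is built over $X^\eps$ from
$B=(\Delta\times(0,4))\setminus S$, with $k=2$ and $d=1$. Let $x=(p,z)$
be a wall point with $p$ on side $s$. If $0<z<4$ and $x\notin S$, then
$\alpha_x=a_s^\eps$. Otherwise $\alpha_x=1$. Neither $B$ nor this
alternative depends on $\eps$. By Lemma \ref{fano} and Theorem
\ref{trans}, the domains $\Om_{1,\eta}$ and $\Om_{-1,\eta}$ are
isospectral.

It remains to show that no two of them are congruent. Suppose that an
isometry $\Phi$ of $\R^3$ carries $\Om_{\eps,\eta}$ to
$\Om_{\eps',\eta'}$. Taking closures, we see that it carries the prism
$\overline{P^\eps}\times[0,4]$ to the prism
$\overline{P^{\eps'}}\times[0,4]$. The vertical edges of these prisms
have length $4$ and the other edges have length $1$. So $\Phi$
preserves the vertical direction, and
$$\Phi(p,z)=(gp,z)\qquad\hbox{or}\qquad\Phi(p,z)=(gp,4-z),$$
where $g$ is an isometry of the plane with $gP^\eps=P^{\eps'}$. Since
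$g$ takes reflex vertices to reflex vertices, it is a symmetry of
$\Delta$.

The map $\Phi$ takes height $1$ to height $1$ or $3$. Comparing the
screens over $\Delta$ at these heights gives $gE=E$. Thus $g$ is the
identity, and $\eps=\eps'$. Comparing the screens over $\Delta$ at
height $2$ then gives $h^\eta E=h^{\eta'}E$, so that $\eta=\eta'$.

This proves Theorem \ref{four}.

\section{Proof of Theorem \ref{many}}

Put $m=n-2$, and write points of $\R^n=\C\times\R^m$ as $(\zeta,z)$. We
want to apply Theorem \ref{switch} in each of the directions
$z_1,\dots,z_m$, taking all the rotations from the single plane $\C$.
The rotation used for one direction must move the apertures belonging
to that direction, and preserve all the others. We arrange this by
using rotations of distinct prime orders.

Let $p_1,\dots,p_m$ be distinct odd primes. Put
$$q_j=\prod_{i\ne j}p_i,$$
and let $h_j$ be the rotation of $\C$ through the angle $2\pi/p_j$. The
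function
$$\varphi(\theta)=\frac{4+\cos\theta+\sin2\theta}{8}$$
takes values in $[\frac14,\frac34]$. Our apertures will be rotations of
the sets
$$W_j=\{re^{i\theta}:0\le r<\varphi(q_j\theta)\}.$$
These are open subsets of the open unit disk $D$, and are star-shaped
about the origin.

\begin{Lm}\label{sym}
The elements of $O(2)$ which preserve $W_j$ are exactly the rotations
of order dividing $q_j$. In particular, $h_jW_i=W_i$ for $i\ne j$,
while $h_j^2W_j\ne W_j$.
\end{Lm}

\Pf The element $\theta\mapsto\pm\theta+c$ of $O(2)$ preserves $W_j$
exactly when $\varphi(\pm\theta+q_jc)=\varphi(\theta)$ for all
$\theta$. The terms of frequency one agree exactly when
$q_jc\in2\pi\Z$. Given this, the terms of frequency two agree exactly
when the sign is positive. The last assertion follows, because $p_j$
divides $q_i$ for $i\ne j$, while $h_j^2$ has order $p_j$, which does
not divide $q_j$. \eop

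For $\eps\in\{1,-1\}^m$, let $\Om_\eps$ be the set of all
$(\zeta,z)\in D\times(0,4)^m$ which satisfy, for every $j$, the
condition
\begin{equation}\label{cond}
\zeta\in W_j\ \hbox{ if }z_j\in\{1,3\},\qquad
\zeta\in h_j^{\eps_j}W_j\ \hbox{ if }z_j=2.
\end{equation}
This set is open, and its closure is the convex body
$$C=\overline D\times[0,4]^m.$$
Since the apertures are star-shaped, shrinking $\zeta$ to $0$ deforms
$\Om_\eps$ within itself onto the cube $\{0\}\times(0,4)^m$. So
$\Om_\eps$ is a contractible domain.

We now show that changing one sign $\eps_j$ does not change the
spectra. Let $M\subset\C\times\R^{m-1}$ be the set of points
$(\zeta,(z_i)_{i\ne j})$ of $D\times(0,4)^{m-1}$ which satisfy
(\ref{cond}) for all indices other than $j$. It is piecewise convex,
the pieces being the products of $D$ with open unit cubes. Let
$h=h_j\times{\rm id}$. By Lemma \ref{sym}, and because rotations
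commute, $h_j$ preserves $W_i$ and $h_i^{\eps_i}W_i$ for every
$i\ne j$. Hence $hM=M$.

Let $U$ be the part of $M$ where $\zeta\in W_j$. Then $h^{\pm1}U$ is
the part of $M$ where $\zeta\in h_j^{\pm1}W_j$. Taking $z_j$ as the
last coordinate, we obtain
$$\Om_\eps=\Om(M;\,U,\,h^{\eps_j}U).$$
Here $M$, $U$, and $h$ do not depend on $\eps_j$. By Theorem
\ref{switch}, neither do the spectra. Changing one sign at a time, we
see that all $2^m$ domains $\Om_\eps$ are isospectral.

Finally, suppose that an isometry $\Phi$ of $\R^n$ carries $\Om_\eps$
to $\Om_{\eps'}$. Then $\Phi$ preserves $C$, and fixes its center. The
extreme points of $C$ form $2^m$ disjoint circles, all parallel to
$\C\times\{0\}$, and $\Phi$ permutes these circles. So the linear part
of $\Phi$ preserves $\C\times\{0\}$ and its orthogonal complement.
Therefore
$$\Phi(\zeta,z)=(g\zeta,\kappa z),$$
where $g\in O(2)$ and $\kappa$ is a symmetry of the cube $[0,4]^m$.
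That is, $\kappa$ permutes the coordinates and replaces some of the
$z_i$ by $4-z_i$.

Fix $j$, and suppose that $\kappa$ takes the $j$-th coordinate
direction to the $i$-th. The map $g$ carries the slice of $\Om_\eps$
over a point $z$ to the slice of $\Om_{\eps'}$ over $\kappa z$. We
apply this first with $z_j=1$ and then with $z_j=2$, all the other
coordinates of $z$ being $\frac12$. This gives
$$gW_j=W_i,\qquad g\,h_j^{\eps_j}W_j=h_i^{\eps'_i}W_i.$$
By the first equation, $W_i$ and $W_j$ have the same number of
symmetries in $O(2)$. Lemma \ref{sym} gives $q_i=q_j$, so that $i=j$,
and it then shows that $g$ is a rotation. Thus $g$ commutes with $h_j$,
and the second equation becomes
$$h_j^{\eps_j-\eps'_j}W_j=W_j.$$
Since $h_j^{\pm2}$ does not preserve $W_j$, we must have
$\eps_j=\eps'_j$.

This holds for every $j$, so $\eps=\eps'$. The $2^{n-2}$ domains
$\Om_\eps$ are therefore pairwise non-congruent, and Theorem \ref{many}
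is proved.

\end{document}
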